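# Whitham equations for reversible perturbations of the Korteweg–de Vries equation and their integrable cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whitham modulation equations are derived, to all orders in the perturbation parameter, for the Korteweg–de Vries equation with an arbitrary reversible polynomial perturbation. Neither conservation laws nor a Lagrangian are required, and the first-order characteristic velocities are finite at both edges of a dispersive shock wave. All cases in which these equations remain integrable by the generalized hodograph method are then found. To any given order, this happens if and only if they coincide with the modulation equations of an equation obtained from the Korteweg–de Vries hierarchy by a substitution of Kodama type. Their velocities are then given by an explicit formula containing a constant matrix. The generalized Korteweg–de Vries equation is considered as an example.

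## 1. Introduction

Slow modulations of a cnoidal wave of the Korteweg–de Vries (KdV) equation obey three first-order equations, which Whitham [1] derived and brought to diagonal form. On this form Gurevich and Pitaevskii [2] built the theory of dispersive shock waves. The Riemann invariants were later explained by spectral theory [3,4], and Tsarev [5] found the condition under which a diagonal system is solvable by the generalized hodograph method. Since the KdV equation is only a first approximation in applications, one would like to know how much of this structure survives for

$$u_t+6uu_x+u_{xxx}=\epsilon R[u].\tag{1}$$

Dissipative terms add right-hand sides to the Whitham equations, and their theory is well developed [6,7]. Kamchatnov [8] drew attention to perturbations of a second type, which change the matrix of velocities. He treated to first order the *gradient* perturbations, for which $R$ and $uR$ are total $x$-derivatives. The resulting velocities were singular at the soliton edge. To avoid this difficulty he proposed to eliminate the perturbation from the modulation equations by a substitution, and applied the idea to $R=6F(u)u_x$.

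Other results concern special classes of equations. For Hamiltonian equations of third order the Whitham system is known [9], together with its harmonic and soliton limits [10]. The first long-wave correction to the KdV equation can be reduced to integrable form by the substitutions of Kodama [11] and of Fokas and Liu [12], and Marchant and Smyth [13] used such reductions in modulation theory. At the next order there are obstacles [14]. Recent studies of the extended KdV equation [16] rely on El's fitting method [15] or on approximate solitary waves.

Here we consider all *reversible* perturbations. A differential polynomial is called even or odd according to the total number of $x$-derivatives in each of its monomials. We assume that $R=R_0+\epsilon R_1+\dots$, where the $R_n$ are odd differential polynomials of arbitrary order. Equation (1) is then invariant under $(x,t)\to(-x,-t)$, but it need not have any conservation law.

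In Section 2 we obtain its Whitham equations to all orders in $\epsilon$ and show that the first-order velocities have no edge singularities. Section 3 contains the main result, a complete list of the integrable systems among these Whitham equations. It also settles when the elimination proposed in [8] is possible. As usual, the Whitham equations are understood as the solvability conditions of a two-scale expansion. All series in $\epsilon$ are formal.

The substitutions that appear in the answer are of a known kind. They extend those of [11,12] and the reciprocal transformations applied to Whitham equations in [17]. In field theory similar changes of coordinates generate the generalized $T\bar T$ deformations [18], and it has been argued that these, with simpler deformations, span the integrable deformations of a many-body system [19]. What we prove is that such substitutions exhaust the integrable modulation equations, with no assumption about the integrability of Eq. (1) itself.

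## 2. Perturbed Whitham equations

Let $\lambda_1<\lambda_2<\lambda_3$ be the Riemann invariants of the unperturbed problem. We put

$$P(\mu)=\prod_i(\mu-\lambda_i)=\mu^3-s_1\mu^2+s_2\mu-s_3,\qquad \Pi_i=P'(\lambda_i),\qquad e_i=2\lambda_i-s_1,$$

and $\partial_i=\partial/\partial\lambda_i$. When $i,j,k$ occur together they are distinct. The cnoidal wave $w(\xi)$, $\xi=x-Vt$, satisfies

$$\tfrac12w_\xi^2=f(w)=-A+Bw+\tfrac12Vw^2-w^3=-\prod_i(w-e_i),\tag{2}$$

$$V=-2s_1,\qquad B=s_1^2-4s_2,\qquad A=-s_1^3+4s_1s_2-8s_3.\tag{3}$$

With $w=2\mu-s_1$, the integral and the mean value over a wavelength $L$ are

$$[p]=\int_0^Lp(w)\,d\xi=\frac12\oint\frac{p(2\mu-s_1)\,d\mu}{\sqrt{-P(\mu)}},\qquad \langle p\rangle=\frac{[p]}L,\tag{4}$$

where the contour encircles the interval $(\lambda_2,\lambda_3)$. In terms of complete elliptic integrals,

$$L=\frac{2K(m)}{\sqrt{\lambda_3-\lambda_1}},\qquad z:=\langle\mu\rangle=\lambda_1+(\lambda_3-\lambda_1)\frac{E(m)}{K(m)},\qquad m=\frac{\lambda_3-\lambda_2}{\lambda_3-\lambda_1}.\tag{5}$$

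If $p$ is a polynomial in $w$ and $\lambda$, the identities $\oint d(\mu^n\sqrt{-P})=0$ give $\langle p\rangle=p_0+p_1z$. Here $p_0,p_1$ are polynomials in $\lambda$, and they are symmetric if $p$ is. Differentiation of (4) yields

$$\partial_j[p]=p(e_j)L_j+\left[\frac{p(w)-p(e_j)}{w-e_j}-\partial_wp+\partial_jp\right],\tag{6}$$

where $L_j=\partial_jL=[1/(w-e_j)]$. We write $y_i=z-\lambda_i$ and $L_{ij}=\partial_i\partial_jL$. Using also $\oint d\big(\sqrt{-P}/(\mu-\lambda_i)\big)=0$, we find

$$L_i=\frac{Ly_i}{2\Pi_i},\qquad \partial_iz=\frac12-\frac{y_i^2}{2\Pi_i},\qquad L_{ij}=\frac{L_i-L_j}{2(\lambda_i-\lambda_j)}\quad(i\ne j).\tag{7}$$

Below, an $\epsilon$-dependent quantity is called polynomial if every coefficient of its series in $\epsilon$ is a polynomial.

### 2.1. Periodic waves of the perturbed equation

A wave traveling with velocity $c$ satisfies

$$\mathcal E_\epsilon:=u_{xxx}+6uu_x-cu_x-\epsilon R=0.\tag{8}$$

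We seek it in the form $u_x^2=2N(u)f(u)$, $c=V_\epsilon$, where $N=1+O(\epsilon)$ is polynomial and $V_\epsilon=V+O(\epsilon)$. On such a wave every even differential polynomial becomes a polynomial in $u$, and every odd one becomes $u_x$ times a polynomial.

At order $\epsilon^q$, Eq. (8) states that $(N^{(q)}f)''-V^{(q)}$ equals a polynomial known from lower orders. Two integrations and division by $f$ with remainder determine $N^{(q)}$ and $V^{(q)}$ uniquely. They are polynomial and symmetric in $\lambda$.

We shall need some freedom in the choice of parameters. A triple of functions is *equivariant* if a permutation of the $\lambda_i$ permutes its members in the same way. Parameters $\tilde\lambda_i=\lambda_i+O(\epsilon)$ are called *admissible* if they form an equivariant polynomial triple. The inverse change is then of the same kind.

Every equivariant polynomial triple has the form $\alpha+\beta\lambda_i+\gamma\lambda_i^2$ with symmetric polynomial coefficients. Hence $e_i=\phi(\tilde e_i)$ for a quadratic polynomial $\phi(w)=w+O(\epsilon)$ with symmetric coefficients, and $f(\phi(w))$ is divisible by $\tilde f(w)$. Dropping the tildes, we see that in any admissible parameters the wave and its wavelength are

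$$u=\phi(w(\xi)),\qquad dx=\nu(w)\,d\xi,\qquad L_\epsilon=[\nu].\tag{9}$$

Here $\phi$, $\nu=1+O(\epsilon)$ and $V_\epsilon$ are polynomial and symmetric in $\lambda$. In the original parameters $\phi=w$ and $\nu=N^{-1/2}$.

### 2.2. Whitham equations for the case of reversible perturbations

In place of conservation laws of Eq. (1) we use first integrals of Eq. (8). Let $D$ be the total $x$-derivative at constant $c$. An *integral* is an even differential polynomial $I$, depending polynomially on $c$, such that

$$DI=\psi\,\mathcal E_\epsilon\tag{10}$$

identically, with an even differential polynomial $\psi$. For $\epsilon=0$ the multipliers $\psi=1$ and $\psi=u$ give

$$\mathcal B=u_{xx}+3u^2-cu,\qquad \mathcal A=uu_{xx}-\tfrac12u_x^2+2u^3-\tfrac12cu^2.\tag{11}$$

To continue these integrals in $\epsilon$, we show that every odd differential polynomial $Y$ can be written as

$$Y=DQ+\chi\,\mathcal E_0\tag{12}$$

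with even $Q$ and $\chi$. Express $u_{xxx}$ and higher derivatives through the $D^n\mathcal E_0$, and express $u_{xx}$ and $u_x^2$ by (11). This gives

$$Y=u_x\,r(u,\mathcal A,\mathcal B,c)+\sum_nh_nD^n\mathcal E_0$$

with polynomial $r$ and $h_n$. Since $D\mathcal B=\mathcal E_0$ and $D\mathcal A=u\mathcal E_0$, the first term differs from $D\int r\,du$ by a multiple of $\mathcal E_0$. Integration by parts in the remaining terms proves (12).

Now suppose that $\psi\mathcal E_\epsilon-DI=\epsilon^qY+O(\epsilon^{q+1})$. Then $Y$ is odd, and the replacement $(\psi,I)\to(\psi-\epsilon^q\chi,\,I+\epsilon^qQ)$ removes it. By induction we obtain integrals $I_1=\mathcal B+O(\epsilon)$ and $I_2=\mathcal A+O(\epsilon)$.

With each integral we associate the density $\rho=-\partial I/\partial c$. On the wave it is a polynomial $\rho(u;\lambda)$. Differentiating (10) with respect to $c$, we find $D\rho=\psi u_x$ on the wave, that is, $\partial_u\rho=\psi$.

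Let $U(\theta;\lambda)$ be the wave (9) written as an even function of period 1. A modulated wave has the form

$$u=U(\theta;\lambda)+\delta\,U_1,\qquad \theta_x=1/L_\epsilon,\qquad \theta_t=-V_\epsilon/L_\epsilon.\tag{13}$$

Here $\lambda$ depends on the slow variables $\delta x,\delta t$, while $U_1$ depends on them and periodically on $\theta$. The Whitham equations are the conditions under which $U_1$ can be chosen so that Eq. (1) holds up to $O(\delta^2)$. We denote $\partial_t+V_\epsilon\partial_x$ by a dot. Compatibility of the equations for $\theta$ gives the conservation of waves,

$$\dot L_\epsilon=L_\epsilon\,\partial_xV_\epsilon.\tag{14}$$

For any function $u$ and for variable $c=V_\epsilon(x,t)$, Eq. (10) implies

$$\psi\,(u_t+6uu_x+u_{xxx}-\epsilon R)=\psi\dot u+\partial_xI+\rho\,\partial_xV_\epsilon.\tag{15}$$

We substitute (13) and average the terms of order $\delta$ over $\theta$. The correction $U_1$ drops out: it enters $\partial_xI$ only through a $\theta$-derivative, and it does not enter $\dot u$ because $\dot\theta=0$. Moreover, $\psi\dot U=\dot\rho-\sum_j\dot\lambda_j\partial_j\rho$, where $\partial_j\rho$ is taken at fixed $u$. After multiplication by $L_\epsilon$ and use of (14) we obtain

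$$\sum_j\Big(\partial_j\oint\rho\,dx-\oint\partial_j\rho\,dx\Big)\dot\lambda_j+L_\epsilon\,\partial_xI=0.\tag{16}$$

The integrals are taken over a period of the perturbed wave, and $I$ now denotes the value of the integral on that wave. Equation (14) is the case $I=-c$.

Conversely, Eq. (14) and Eqs. (16) for $I_1,I_2$ are sufficient. By reversibility, the residual of order $\delta$ is even in $\theta$ when $U_1$ is odd. At $\epsilon=0$ the operator acting on $U_1$ is $L^{-1}\partial_\theta(L^{-2}\partial_\theta^2+6w-V)$. The odd kernel of its self-adjoint second factor is spanned by $w_\theta$. The operator therefore maps odd functions onto the even functions orthogonal to $1$ and $w$. Order by order in $\epsilon$, we can choose $U_1$ so that the residual is $\alpha_1+\alpha_2w$, with $\alpha_1,\alpha_2$ independent of $\theta$. By (15) and (16), it is orthogonal to $\psi_1=1+O(\epsilon)$ and $\psi_2=w+O(\epsilon)$. Hence $\alpha_1=\alpha_2=0$.

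It remains to solve for $\partial_x\lambda_i$. The values of $c,I_1,I_2$ on the wave are polynomial in $s_1,s_2,s_3$ and equal $V,B,A$ at $\epsilon=0$. The map (3) has a polynomial inverse. Consequently there are integrals $S_1,S_2,S_3$, polynomial in $c,I_1,I_2$, whose values are exactly $s_1,s_2,s_3$. By the chain rule, Eqs. (16) for the two sets of integrals are equivalent. We put

$$\rho_i=\lambda_i^2\,\partial_cS_1-\lambda_i\,\partial_cS_2+\partial_cS_3$$

and use the identity $\lambda_i^2ds_1-\lambda_ids_2+ds_3=\Pi_id\lambda_i$. This gives our first result.

**(I)** *For every reversible perturbation, and to all orders in $\epsilon$, the Whitham equations in any admissible parameters are*

$$L_\epsilon\,\partial_x\lambda_i=\sum_j\Theta_{ij}\dot\lambda_j,\qquad \Theta_{ij}=\frac1{\Pi_i}\Big(\partial_j\oint\rho_i\,dx-\oint\partial_j\rho_i\,dx\Big).\tag{17}$$

*The matrix of Whitham velocities is $V_\epsilon-L_\epsilon\Theta^{-1}$.*

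At $\epsilon=0$, Eqs. (3) and (11) give $\rho_i=\frac14\{(\mu-\lambda_i)^2-\Pi_i\}$. Then by (6) and (7) the matrix $\Theta$ is diagonal with entries $\Theta_i^{(0)}=-L_i/2$. We recover Whitham's velocities $v_i^{(0)}=V+2L/L_i$.

For a gradient perturbation, $R=DQ_1$ and $uR=DQ_2$, we can take $I_1=\mathcal B-\epsilon Q_1$ and $I_2=\mathcal A-\epsilon Q_2$. Equations (16) are then the conservation laws with densities $u$ and $u^2/2$, averaged over the *perturbed* wave. In Section 2.2 of [8] they are averaged over the unperturbed wave, which omits terms of order $\epsilon$. For example, if $R=u_{xxx}$, a common rescaling of $x$ and $t$ shows that the modulation equations do not change. This agrees with (17), where $L_\epsilon$ and $\Theta$ acquire the same factor $\sqrt{1-\epsilon}$. The equations of [8] contain instead a correction proportional to $\partial_x\langle u_x^2\rangle$.

### 2.3. Harmonic and soliton edges

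Put $q_i(w)=\nu(w)\rho_i(\phi(w))$. Formula (6) expresses $\Theta$ through $K$ and $E$:

$$\Pi_i\Theta_{ij}=a_{ij}L_j+[b_{ij}],\tag{18}$$

$$a_{ij}=q_i(e_j),\qquad b_{ij}=\frac{q_i(w)-q_i(e_j)}{w-e_j}-\partial_wq_i+\partial_jq_i-\nu\,\partial_j\rho_i.$$

Both $a_{ij}$ and $b_{ij}$ are polynomial.

Let us set $\lambda_j=\lambda_i$ and $w=e_i$ in the polynomial expressions that describe the wave. Since $e_i$ is now a double zero of $f$, the expressions for $u_x^2,u_{xx},u_{xxxx},\dots$ vanish. Every even differential polynomial thus takes its value on the constant function $u_0=\phi(e_i)$. On this constant function,

$$\Lambda^3-S_1\Lambda^2+S_2\Lambda-S_3=(\Lambda-\lambda_i)^2(\Lambda-\lambda_k)$$

for all $\Lambda$. The quantities $u_0=-\lambda_k+O(\epsilon)$ and $c=-4\lambda_i-2\lambda_k+O(\epsilon)$ can serve as independent variables. Differentiating with respect to $c$ and then putting $\Lambda=\lambda_i$, we get $\rho_i(u_0)=0$. Hence

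$$\lambda_i-\lambda_j\ \text{ divides }\ a_{ij}\quad(j\neq i),\qquad \Pi_i\ \text{ divides }\ a_{ii}.\tag{19}$$

To first order the characteristic velocities are $V_\epsilon-L_\epsilon/\Theta_{ii}$, that is,

$$v_i=V_\epsilon-\frac{2\Pi_i}{y_i}\cdot\frac{\langle\nu\rangle}{a_{ii}/\Pi_i+2\langle b_{ii}\rangle/y_i}+O(\epsilon^2).\tag{20}$$

The last denominator equals $-1/2$ at $\epsilon=0$. We examine (20) in the original parameters, for which $\phi=w$.

At the soliton edge $\lambda_2\to\lambda_1$, the quantity $y_3$ stays away from zero. For $i=1,2$ we have $\Pi_i=O(\lambda_2-\lambda_1)$, while $1/y_i$ grows only logarithmically. Hence $\Pi_i/y_i$ and $\Pi_i/y_i^2$ tend to zero.

At the harmonic edge $\lambda_2\to\lambda_3$, the quantity $y_1$ stays away from zero. For $i=2,3$ the analytic functions $\Pi_i$ and $y_i$ have simple zeros. The mean value $\langle b_{ii}\rangle$ vanishes there as well, because $b_{ii}(e_i)=a_{ii}\,\partial_i\nu/\nu$.

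Thus *the first-order corrections to all three velocities have finite limits at both edges.*

## 3. Elimination of perturbations from Whitham equations

Fix $p$ with $2\le p\le\infty$. We say that the Whitham equations have Riemann invariants modulo $\epsilon^p$ if, on some open set, a change $\lambda_i\to\lambda_i+O(\epsilon)$ with smooth coefficients makes them diagonal modulo $\epsilon^p$. We call them *integrable* modulo $\epsilon^p$ if, in these variables and to the same accuracy, they also satisfy Tsarev's condition [5]

$$\partial_k\frac{\partial_jv_i}{v_j-v_i}=\partial_j\frac{\partial_kv_i}{v_k-v_i}.\tag{21}$$

Riemann invariants are unique up to replacing each of them by a function of itself, and such a replacement does not affect (21).

### 3.1. Riemann invariants

Let $\mathbb F$ be the field of rational functions of $\lambda$. The function $z$ is transcendental over $\mathbb F$, since $y_1$ vanishes as $1/\ln(\lambda_2-\lambda_1)$ at the soliton edge. We may therefore treat $z$ as an independent variable whose derivatives are given by (7). From (7),

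$$L_i-L_j=-\frac{L(\lambda_i-\lambda_j)}{2\Pi_i\Pi_j}\,\ell_k,\qquad \ell_k=(s_1-3\lambda_k)y_k-2\Pi_k.\tag{22}$$

The three functions $\ell_k$ are linear in $z$ and have different zeros. Since $\partial_ky_k=-\frac12-y_k^2/2\Pi_k$, at the zero of $\ell_k$ we have

$$\partial_k\ell_k=\frac{3(\lambda_i-\lambda_j)^2}{2(s_1-3\lambda_k)}\ne0.$$

This has the following consequence.

$(*)$ *Let $\ell_kX$ and $\ell_jX'$ belong to $\mathbb F+\mathbb Fz$. If $\partial_kX=\partial_jX'$, then $X\in\mathbb F$.*

Indeed, otherwise $X$ has a simple pole at the zero of $\ell_k$. Then $\partial_kX$ has a double pole there, whereas $\partial_jX'$ is regular.

Suppose that Riemann invariants exist modulo $\epsilon^p$, and that in some admissible parameters $\Theta$ is diagonal modulo $\epsilon^q$, where $q<p$. This is true for $q=1$. Modulo $\epsilon^{q+1}$, the left eigenvectors of $\Theta$ are the forms $d\lambda_i+\epsilon^q\sum_{j\ne i}X_{ij}d\lambda_j$. By (18) and (22),

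$$X_{ij}=\frac{\Theta^{(q)}_{ij}}{\Theta_i^{(0)}-\Theta_j^{(0)}}=\frac{2a^{(q)}_{ij}y_j+4\Pi_j\langle b^{(q)}_{ij}\rangle}{(\lambda_i-\lambda_j)\,\ell_k}.\tag{23}$$

These forms must be proportional to differentials. The Frobenius condition for this is

$$\partial_kX_{ij}=\partial_jX_{ik}.\tag{24}$$

By $(*)$, $X_{ij}$ does not depend on $z$. By (19), $\ell_kX_{ij}$ is a polynomial in $\lambda$ and $y_k$. The coefficients $s_1-3\lambda_k$ and $2\Pi_k$ of $\ell_k$ are coprime, so $X_{ij}$ is itself a polynomial.

Let $\chi_i$ be the polynomial that satisfies $\partial_j\chi_i=X_{ij}$, $\partial_k\chi_i=X_{ik}$ and vanishes at $\lambda_j=\lambda_k=0$. Formula (23) respects permutations of the $\lambda_i$ at fixed $z$, so the triple $\chi_i$ is equivariant. The parameters $\lambda_i+\epsilon^q\chi_i$ are admissible, and in them $\Theta$ is diagonal modulo $\epsilon^{q+1}$. We can now repeat the argument, since (18) and (19) hold in all admissible parameters. Once $\Theta$ is diagonal, Eq. (14) determines its entries $\Theta_i$. We have proved the following.

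**(II)** *If Riemann invariants exist modulo $\epsilon^p$, they can be chosen admissible, and in particular polynomial. In these variables, modulo $\epsilon^p$,*

$$\Theta_i=\frac{\partial_iL_\epsilon}{\partial_iV_\epsilon},\qquad v_i=V_\epsilon-L_\epsilon\frac{\partial_iV_\epsilon}{\partial_iL_\epsilon}.\tag{25}$$

It follows from (25) that

$$\frac{\partial_jv_i}{v_j-v_i}=\gamma_{ij}+\partial_j\ln\frac{\Theta_i}{L_\epsilon},\qquad \gamma_{ij}=\frac{\partial_j\Theta_i}{\Theta_j-\Theta_i}.$$

Condition (21) is therefore equivalent to

$$\partial_k\gamma_{ij}=\partial_j\gamma_{ik}.\tag{26}$$

We recall why this condition holds for a diagonal system with three conservation laws (cf. [20]). By (14), a conservation law can be written as $\dot M+L_\epsilon\partial_xJ=0$, which means that $\partial_iM=-\Theta_i\partial_iJ$. Cross-differentiation gives $\partial_i\partial_jJ=\gamma_{ij}\partial_iJ+\gamma_{ji}\partial_jJ$. Comparing two expressions for $\partial_i\partial_j\partial_kJ$, we obtain a linear relation among the first derivatives of $J$, in which $\partial_iJ$ has the coefficient $\partial_k\gamma_{ij}-\partial_j\gamma_{ik}$. If there are three functions $J$ with independent gradients, this coefficient vanishes. In particular, for gradient perturbations the existence of Riemann invariants already implies integrability.

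### 3.2. Substitutions

We use the following standard facts about the KdV hierarchy [3,4,21]. Its flows $\partial w/\partial\tau_a=\mathcal K_a[w]$, $a\ge0$, commute. Here $\mathcal K_a=D^{2a+1}w+\dots$ is odd, $\mathcal K_0=w_x$ and $\mathcal K_1=w_{xxx}+6ww_x$. The flows have common conservation laws, which define potentials $\varphi_b$ by

$$d\varphi_b=\sum_a\sigma_{ba}\,d\tau_a,\qquad b\ge1.\tag{27}$$

The $\sigma_{ba}$ are even differential polynomials, homogeneous under the KdV scaling. They are normalized so that $\sigma_{10}=w$, $\sigma_{20}=w^2$, and in general $\sigma_{b0}=w^b$ plus terms with derivatives.

The cnoidal wave $w(\xi)$ solves the hierarchy with $\xi=\sum_aV_a\tau_a$. Here $V_a$ is a homogeneous symmetric polynomial of degree $a$, with $V_0=1$ and $V_1=V$. All the averaged flows are diagonal in the same $\lambda_i$. This means that there are functions $\omega_{ia}$ such that

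$$\partial_i(V_a/L)=\omega_{ia}\,\partial_i(1/L),\qquad \partial_i\langle\sigma_{ba}\rangle=\omega_{ia}\,\partial_i\langle\sigma_{b0}\rangle.$$

On the cnoidal wave $J_{ba}=\sigma_{ba}-V_a\sigma_{b0}$ is independent of $\xi$, so it is a homogeneous symmetric polynomial of degree $a+b$. Put $M_b=[\sigma_{b0}]$ and $J_b=J_{b1}$. Elimination of $\omega_{ia}$ gives

$$\partial_iJ_{ba}=-\frac{\partial_iM_b}{L_i}\,\partial_iV_a.\tag{28}$$

We extend the notation to $b=0$ and $b=-1$ in a way that preserves (28):

$$\begin{aligned}&\varphi_0=x,&&M_0=L,&&J_{0a}=-V_a,&&J_0=-V,\\ &\varphi_{-1}=-t,&&M_{-1}=0,&&J_{-1,a}=0,&&J_{-1}=1.\end{aligned}$$

Let $C=(C_{ab})$, $a\ge0$, $b\ge-1$, be a constant matrix of order $\epsilon$, with finitely many nonzero entries at each order. For a solution $w(\tau)$ of the hierarchy we define

$$u(x,t)=w(\tau),\qquad \tau_a=x\,\delta_{a0}-t\,\delta_{a1}-\sum_bC_{ab}\varphi_b,\tag{29}$$

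where the equations for $\tau$ are solved by iteration. To first order, $u=w-\sum C_{ab}\varphi_b\mathcal K_a[w]$. This contains Kodama's term $w_x\int w\,dx$ and the term $x\mathcal K_1$ of Fokas and Liu.

By (27) and (29), $\partial_x\tau_a$ and $\partial_t\tau_a$ are even differential polynomials in $w$. Hence $u_t$ and all $\partial_x^nu$ are differential polynomials in $w$ of the appropriate parity. The relations $\partial_x^nu=\partial_{\tau_0}^nw+O(\epsilon)$ can be inverted. It follows that $u$ satisfies an equation (1) with a reversible perturbation, which we denote by $R^C$. Each $\varphi_b$ gives a local conservation law of this equation.

Let $w$ be the cnoidal wave. Then $\partial_x\xi$ is polynomial in $w$, so $u$ is the wave of Section 2.1. Consider a translation of $\tau$ for which $\Delta\xi=0$ or $\Delta\xi=L$. It preserves $w$ and changes $\varphi_b$, $b\ge1$, by $M_b\Delta\xi/L+\sum_aJ_{ba}\Delta\tau_a$. Together with (29) this gives, for all $b\ge-1$,

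$$(1+\mathsf JC)\,\Delta\boldsymbol\varphi=\mathbf M\,\Delta\xi/L-\mathbf J\,\Delta t.$$

Here $\mathsf J=(J_{ba})$ and bold letters denote columns. We define

$$\mathbf M^C=(1+\mathsf JC)^{-1}\mathbf M,\qquad \mathbf J^C=(1+\mathsf JC)^{-1}\mathbf J,\qquad L^C=M_0^C,\qquad V^C=-J_0^C.\tag{30}$$

Then $L^C$ and $V^C$ are the wavelength and the velocity of the new wave. The averaged conservation laws are $\dot M_b^C+L^C\partial_xJ_b^C=0$. Those with $b=0,1,2$ are equivalent to the Whitham equations, because $(J_0,J_1,J_2)=(-V,B,2A)$ are independent.

Differentiation of (30) with the help of (28) yields

$$(1+\mathsf JC)\,\partial_i\mathbf M^C=\frac{\partial_i\mathbf M}{L_i}\big(L_i+\partial_i\mathbf V^{T}C\,\mathbf M^C\big),\qquad (1+\mathsf JC)\,\partial_i\mathbf J^C=\frac{\partial_i\mathbf M}{L_i}\big(2+\partial_i\mathbf V^{T}C\,\mathbf J^C\big),$$

where $\mathbf V=(V_a)$. The ratio $\partial_iM_b^C/\partial_iJ_b^C$ is thus independent of $b$. Hence the Whitham equations for $R^C$ are diagonal in the $\lambda_i$. As they have three conservation laws, they are integrable to all orders. Formula (30) has the form of the vectorial fundamental transformation of conjugate nets [22]. To first order it reads

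$$(L^C,V^C)=(L,V)+\sum_{a,b}C_{ab}\,(V_aM_b,\,-V_aJ_b)+O(\epsilon^2).\tag{31}$$

### 3.3. Completeness of the substitutions

Let the Whitham equations for a given $R$ be integrable modulo $\epsilon^p$, and write them in admissible Riemann invariants. Suppose that for some $C$ and some $q<p$,

$$(L_\epsilon,V_\epsilon)=(L^C,V^C)+\epsilon^q(\hat L,\hat V)+O(\epsilon^{q+1}).$$

For $q=1$ this holds with $C=0$. We shall show that $(\hat L,\hat V)$ is a finite linear combination of the pairs in (31).

By (9) and (30), $\hat V$ is a symmetric polynomial and $\hat L=L(p_0+p_1z)$ with symmetric polynomials $p_0,p_1$. From (7) we have

$$\sum_nL_n=0,\qquad \sum_n\lambda_nL_n=-\tfrac12L,\qquad \sum_n\lambda_n^2L_n=\tfrac12L(z-s_1).$$

Therefore there is a unique equivariant polynomial triple $\zeta_n=\alpha+\beta\lambda_n+\gamma\lambda_n^2$ such that

$$\hat L=\sum_n\zeta_nL_n,\qquad \hat V=-2\sum_n\zeta_n.$$

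By (25), the functions $\Theta_i$ of the two systems differ at order $\epsilon^q$ by $-\eta_i/2$, where

$$\eta_i=\sum_n\big\{(L_n-L_i)\,\partial_i\zeta_n+\zeta_nL_{in}\big\}.$$

Since $\gamma^{(0)}_{ij}=1/\{2(\lambda_j-\lambda_i)\}$, their coefficients $\gamma_{ij}$ differ at this order by

$$\hat\gamma_{ij}=\frac1{L_j-L_i}\Big\{\partial_j\eta_i-\frac{\eta_j-\eta_i}{2(\lambda_j-\lambda_i)}\Big\}.\tag{32}$$

Both systems satisfy (26), so $\partial_k\hat\gamma_{ij}=\partial_j\hat\gamma_{ik}$. By (6) and (7), the expression in braces belongs to $L(\mathbb F+\mathbb Fz)$. Statement $(*)$ now shows that it is a rational multiple of $L_i-L_j$.

We denote equality modulo such multiples by $\equiv$ and put $Y=L_k-L_i$. By (22), $Y\not\equiv0$. From (7) and $\sum_nL_n=0$,

$$L_{ij}\equiv0,\qquad L_{ik}\equiv-L_{ii}\equiv\frac{Y}{2(\lambda_k-\lambda_i)},\qquad L_{jk}\equiv-L_{jj}\equiv\frac Y{2(\lambda_k-\lambda_j)}.$$

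The terms in braces with undifferentiated $\zeta_n$ are $\equiv0$, as one sees by applying $\partial_n$ to the last formula in (7). The remaining terms are $\equiv Y/2$ times

$$2\partial_i\partial_j\zeta_k-\frac{(\partial_i-\partial_j)\zeta_k}{\lambda_i-\lambda_j}+\frac{\partial_j(\zeta_k-\zeta_i)}{\lambda_k-\lambda_i}+\frac{\partial_i(\zeta_k-\zeta_j)}{\lambda_k-\lambda_j},$$

so this expression must vanish.

The triple is determined by $\zeta=\zeta_3$, which is symmetric in $\lambda_1,\lambda_2$. With the divided differences $\mathcal D_{ij}h=(h-h|_{\lambda_i\leftrightarrow\lambda_j})/(\lambda_i-\lambda_j)$, the condition becomes

$$2\partial_1\partial_2\zeta-\frac{(\partial_1-\partial_2)\zeta}{\lambda_1-\lambda_2}-\mathcal D_{13}\partial_2\zeta-\mathcal D_{23}\partial_1\zeta=0.\tag{33}$$

The elliptic integrals have disappeared from the problem.

Let us show that such a polynomial solution is determined by its values at $\lambda_1=0$. Suppose that $\zeta\neq0$ vanishes there, so that it is divisible by $\lambda_1\lambda_2$. Write $\deg_i$ for the degree in $\lambda_i$. Let $n$ be the least integer for which $\deg_1\zeta\le n+1$ and $\deg_3\zeta\le n$, and let $G(\lambda_2,\lambda_3)$ be the coefficient of $\lambda_1^{n+1}$ in $\zeta$. The coefficients of $\lambda_1^n$ in the four terms of (33) are

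$$2(n+1)\partial_2G,\qquad \partial_2G,\qquad -\partial_2G,\qquad -(n+1)\mathcal D_{23}G.$$

Hence $2\partial_2G=\mathcal D_{23}G$.

If $G\ne0$, let $l$ be the least integer for which $\deg_2G\le l+1$ and $\deg_3G\le l$. Comparison of the coefficients of $\lambda_2^l$ shows that the coefficient of $\lambda_2^{l+1}$ in $G$, multiplied by $2l+1$, is zero. Both degrees of $G$ are thus at most $l$, and $\deg_3\mathcal D_{23}G<l$. The coefficient of $\lambda_3^l$ in $G$ is then independent of $\lambda_2$. Being divisible by $\lambda_2$, it vanishes. This contradicts the choice of $l$, so $G=0$.

All three degrees of $\zeta$ are now at most $n$. By the choice of $n$, the coefficient $H(\lambda_1,\lambda_2)$ of $\lambda_3^n$ is nonzero. The last two terms of (33) do not contain $\lambda_3^n$, and so

$$2\partial_1\partial_2H=\frac{(\partial_1-\partial_2)H}{\lambda_1-\lambda_2}.$$

Let $h(\lambda_2)\lambda_1^r$, $r\ge1$, be the leading term of $H$ in $\lambda_1$. The coefficients of $\lambda_1^{r-1}$ give $(2r+1)h'=0$. Since $h$ is divisible by $\lambda_2$, it vanishes, which is a contradiction.

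Equation (33) holds separately for each homogeneous component of $\zeta$. A homogeneous polynomial of degree $d$ in $\lambda_2,\lambda_3$ has $d+1$ coefficients. Hence the solutions of degree $d$ form a space of dimension at most $d+1$.

On the other hand, every pair in (31) comes from an integrable system and therefore gives a solution of (33), of degree $a+b+1$. There are exactly $d+1$ pairs of degree $d$. To check their independence, suppose that

$$\sum_{b=-1}^{d-1}\alpha_bV_{d-1-b}\,(M_b,-J_b)=0.$$

At $\lambda_2=\lambda_3$ the wave is the constant $-\lambda_1$, so the first component gives $\sum_{b\ge0}\alpha_b(-\lambda_1)^bV_{d-1-b}=0$. If also $\lambda_1=0$, the linear dispersion law of the $a$-th flow gives $V_a=V^a\neq0$. Thus $\alpha_0,\alpha_1,\dots$ vanish in turn, and the second component gives $\alpha_{-1}=0$.

The pairs in (31) therefore span all solutions, and $(\hat L,\hat V)=\sum\hat C_{ab}(V_aM_b,-V_aJ_b)$. Replacing $C$ by $C+\epsilon^q\hat C$, we obtain agreement modulo $\epsilon^{q+1}$. Induction on $q$, together with Section 3.2, proves the main result.

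**(III)** *Let $R$ be any reversible polynomial perturbation and let $2\le p\le\infty$. The Whitham equations of (1) are integrable modulo $\epsilon^p$ if and only if, in suitable admissible parameters, they coincide modulo $\epsilon^p$ with the Whitham equations of a perturbation $R^C$ generated by (29). They then have the form*

$$\frac{\partial\lambda_i}{\partial t}+\Big(V^C-L^C\frac{\partial_iV^C}{\partial_iL^C}\Big)\frac{\partial\lambda_i}{\partial x}=0,\qquad i=1,2,3,\tag{34}$$

*with $L^C$ and $V^C$ given by (30). Every matrix $C$ occurs. For gradient perturbations, "are integrable" may be replaced by "have Riemann invariants".*

To first order, the complete list of integrable velocities is

$$v_i=v_i^{(0)}+\sum_{a,b}C_{ab}\Big(V_a-\frac{L\,\partial_iV_a}{L_i}\Big)\Big(\frac{2M_b}{L_i}-J_b\Big)+O(\epsilon^2).$$

The proof also provides a finite test at each order. The expressions (23) must be independent of $z$ and satisfy (24), and the polynomial $\zeta$ must satisfy (33).

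Statement (III) classifies the modulation equations, and these do not determine $R$. For instance, $Z=u_x(u_{xxxx}+6u_x^2)-u_{xx}u_{xxx}$ vanishes on all cnoidal waves. The perturbation $R=u_xZ^2$ is therefore $O(\delta^2)$ on modulated waves and leaves the Whitham equations unchanged.

### 3.4. Generalized KdV equation

We illustrate the test by the example of [8], $R=6F(u)u_x$, with polynomial $F$. Put $g''=6F$. The periodic waves satisfy $\frac12u_x^2=f(u)+\epsilon g(u)$ with integration constants $A,B$ and velocity $V$. Equations (16) take Whitham's original form

$$\dot W_A=W_AV_x,\qquad \dot W_B=W_AB_x,\qquad \dot W_V=W_AA_x,$$

$$W=-\sqrt2\oint\sqrt{f+\epsilon g}\,du=W^{(0)}-\epsilon[g]+O(\epsilon^2).$$

Here it is simplest to define $\lambda$ by (3). The matrix $\Theta$ is then the Hessian operator of $W$ in the flat metric $dB^2+2\,dA\,dV=16\sum_i\Pi_id\lambda_i^2$. For $i\ne j$ this gives $\Theta^{(1)}_{ij}=-H_{ij}/16\Pi_i$, where

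$$H_{ij}=\Big(\partial_i\partial_j+\frac{\partial_i-\partial_j}{2(\lambda_i-\lambda_j)}\Big)[g]=\Big[g''+\frac{2(g-rg')}{\Omega}\Big].$$

We have put $r=w-\frac12(e_i+e_j)$, $h=\frac12(e_i-e_j)$ and $\Omega=r^2-h^2$, and the bracket is the contour integral (4). Condition (24) and statement $(*)$ do not require admissible parameters. They show that Riemann invariants can exist only if $H_{ij}\equiv0$.

We have $[1/\Omega]=L_{ij}\equiv0$ and $\kappa:=[r/\Omega]=\frac12(L_i+L_j)\not\equiv0$. Let $e=e_k-\frac12(e_i+e_j)$. The identities $\oint d(r^n\sqrt f/\Omega)=0$ read

$$\big[2(r-e)(nr^{n-1}-r^{n+1}/\Omega)+r^n\big]=0.$$

For $n=0,1,2,3$ they give

$$[1]\equiv2e\kappa,\qquad [r]\equiv2h^2\kappa,\qquad [r^2]\equiv2eh^2\kappa,\qquad [r^3]\equiv\tfrac25h^2(2e^2+3h^2)\kappa.$$

Substitution shows that $H_{ij}\equiv0$ whenever $\deg g\le4$. For $g=u^5$ we obtain

$$H_{ij}\equiv12[r^3]-8h^2[r]-8h^4\kappa\equiv\tfrac{48}5h^2(e^2-h^2)\kappa\not\equiv0.$$

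A common shift of the $\lambda_i$ shifts $w$ and preserves the $L_i$. Hence the polynomials $g$ with $H_{ij}\equiv0$ form a linear space closed under differentiation. This space contains no polynomial of degree five, and so none of higher degree.

For $\deg F\le2$ we have the Gardner equation, whose Riemann invariants are known [23]. For $\deg F\ge3$ there are no Riemann invariants even to first order. In this case the modulation equations cannot be reduced to the unperturbed ones, contrary to Section 2.3 of [8]. The argument given there rests on the vanishing of $\langle R\rangle$ and $\langle uR\rangle$ after a substitution. These averages vanish for every reversible perturbation, but the corrections contained in (17) remain.

## 4. Conclusion

For reversible perturbations of the KdV equation, first integrals of the traveling wave equation can replace conservation laws in Whitham's method. This gives the modulation equations to every order in terms of complete elliptic integrals, with first-order velocities that are finite at both edges of a dispersive shock wave. The transcendence of $E/K$ then reduces their integrability to polynomial identities. The integrable systems are exactly those of the form (34).

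We have not addressed the convergence of the series in $\epsilon$, nor effects beyond all orders such as resonant radiation. Multiphase waves also remain to be studied.
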